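\documentclass[12pt]{amsart}
\usepackage{amscd,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=red]{hyperref}

\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Ztr}{\mathbb{Z}_{\mathrm{tr}}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\ul}[1]{{\underline{#1}}}
\newcommand{\ol}[1]{{\overline{#1}}}
\newcommand{\Sch}{\mathbf{Sch}}
\newcommand{\Cor}{\mathbf{Cor}}
\newcommand{\Comp}{\mathbf{Comp}}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\MCor}{\mathbf{MCor}}
\newcommand{\MPST}{\mathbf{MPST}}
\newcommand{\MNST}{\mathbf{MNST}}
\newcommand{\MDM}{\mathbf{MDM}}
\newcommand{\ulMCor}{\mathbf{\underline{M}Cor}}
\newcommand{\ulMPST}{\mathbf{\underline{M}PST}}
\newcommand{\ulMNST}{\mathbf{\underline{M}NST}}
\newcommand{\ulMDM}{\mathbf{\underline{M}DM}}
\newcommand{\eff}{{\mathrm{eff}}}
\newcommand{\gm}{{\mathrm{gm}}}
\newcommand{\Nis}{{\mathrm{Nis}}}
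\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\bcube}{{\ol{\square}}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\colim}{\varinjlim}

\newtheorem{Th}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Heights and Mayer-Vietoris squares]{Heights and Mayer-Vietoris squares of proper modulus pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Kahn and Miyazaki which presents $\MDM_\gm^\eff$ by proper modulus pairs, $\bcube$-invariance and MV squares. Modulus conditions are treated as inequalities between heights, and Nisnevich squares are compactified on a Galois cover, where they become Zariski covers.
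\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

Voevodsky's category $\DM_\gm^\eff$ over a field $k$ is obtained from complexes of finite correspondences by imposing $\A^1$-invariance and Mayer-Vietoris relations \cite{voetri}. In the theory of motives with modulus, begun by Kahn, Saito and Yamazaki \cite{motmod}, smooth varieties are replaced by modulus pairs and $\A^1$ by $\bcube=(\P^1,\infty)$. For arbitrary modulus pairs, both relations have evident analogues. For proper ones the second does not, since an \'etale neighbourhood in a proper variety is seldom proper. The categories $\MDM_\gm^\eff\subset \MDM^\eff$ attached to proper pairs were therefore defined by a detour through non-proper pairs.

Kahn and Miyazaki showed that the detour can be avoided. The notation in their theorem is recalled in \S\S \ref{s-review} and \ref{s-reduction}; the field $k$ is arbitrary.

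\begin{Th}[{\cite[Th. 1]{KM1}}]\label{main}
Let $CI$ consist of the complexes $M\otimes\bcube\to M$ with $M\in\MCor$, and $MV$ of the complexes
\[T(00)\to T(10)\oplus T(01)\to T(11)\]
attached to the MV squares $\ul{T}$ of $\MCor$. Then the functors $\gamma$ and $\delta$ in the natural diagram
\[\begin{CD}
\left(K^b(\MCor)/\langle CI + MV\rangle\right)^\natural@>\alpha>> D(\MPST)/\langle \Ztr(CI) + \Ztr(MV)\rangle^{\loc}\\
@V\gamma VV @V\delta VV\\
\MDM_\gm^\eff@>\beta>> \MDM^\eff
\end{CD}\]
are equivalences.
\end{Th}

The geometric content of Theorem \ref{main} is that every elementary Nisnevich square has arbitrarily large compactifications which are MV (Theorem \ref{cofinal}). In \cite{KM1}, this is reduced to squares with a proper base, by two applications of Raynaud-Gruson platification and many auxiliary blow-ups. That case is then settled with universally minimal squares, a separation lemma for normalized cycles and a ``resurgence principle''. The later version \cite{KM2} shortens the argument by means of Miyazaki's off-diagonal functor and cd-structure \cite{Mi}; the consequences for sheaves and motives are drawn in \cite{KMSY2,KMSY3}.

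The proof given here takes three short sections, each with one idea.

\begin{quote}
(A) A modulus pair gives a \emph{height} to each point of its interior with values in a valued field, and the modulus condition says that heights do not increase (\S \ref{s-heights}).
\end{quote}
Heights are insensitive to blow-ups. So we never have to fit the total spaces of a compactified square into a diagram of schemes, and the resurgence principle comes down to evaluating one inequality at a pair of points.

\begin{quote}
(B) On a ramified Galois cover, an elementary Nisnevich cover becomes a Zariski cover (\S \ref{s-partial}).
\end{quote}
One equivariant blow-up and a quotient then extend it over a compactification of its base. This replaces platification and the study of flat birational morphisms.

\begin{quote}
(C) The modulus of the base can be chosen last (\S \ref{s-MV}).
\end{quote}
Indeed, the inequality which gives exactness in the middle, \eqref{eq-key} below, does not involve the base, and it survives when one takes the maximum of both sides with a height on the base. All squares are thus treated at once, by choosing three large integers in succession.

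Several ingredients come from earlier work. The reduction to cofinality, the use of partial compactifications, and the distinction between components of a cycle which do or do not cancel are from \cite{KM1}. Inequality \eqref{eq-key} is a numerical form of Miyazaki's off-diagonal condition \cite[Def. 4.2.1]{Mi}. Lemma \ref{join} a) is the construction of fibre products of \cite[\S 1.10]{KMSY1} and \cite[\S 2.2]{Mi}. The blow-up in \S \ref{s-partial} is the one used for Zariski squares in \cite[\S 2.2]{KM2}. Our heights are Weil's local heights (see \cite{Sil}), and valuations have been applied to modulus pairs before, for instance in \cite{KeMi}.

Some care is needed with foundations. The proof in \cite{KM1} borrows sheafification for proper pairs from \cite{motmod}, which has since been withdrawn, and the replacement in \cite{KMSY2} depends on the cofinality theorem. We therefore reprove it (Lemma \ref{sheafify}). The only results on modulus pairs which we assume are those of \cite{KMSY1} stated in \S \ref{s-review} and in the appendix. Platification does enter these foundations, but it plays no part in our construction of MV squares.

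\section{Review of modulus pairs and their sheaves}\label{s-review}

\subsection{Modulus pairs}
Let $\Sch$ be the category of separated $k$-schemes of finite type. A \emph{modulus pair} $M=(\ol{M},M^\infty)$ consists of $\ol{M}\in\Sch$ and an effective Cartier divisor $M^\infty$ whose complement $M^\circ$, the \emph{interior}, is smooth. Then $\ol{M}$ is reduced and $M^\circ$ is dense in it. We call $M$ \emph{proper} if $\ol{M}$ is.

The group $\ulMCor(M,N)\subset\Cor(M^\circ,N^\circ)$ is generated by the elementary finite correspondences $\alpha$ whose closure $\ol{\alpha}\subset\ol{M}\times\ol{N}$ is proper over $\ol{M}$ and such that $M^\infty\ge N^\infty$ after pull-back to the normalization of $\ol{\alpha}$. This defines an additive category $\ulMCor$ \cite[\S 1]{KMSY1}, in which the proper pairs form the full subcategory $\MCor$. We put
\[M\otimes\bcube=(\ol{M}\times\P^1,\ M^\infty\times\P^1+\ol{M}\times\infty).\]

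When $M^\circ=N^\circ$, we say that $M$ \emph{dominates} $N$, and write $M\ge N$, if the identity belongs to $\ulMCor(M,N)$. A \emph{minimal morphism} $M\to N$ is one given by a morphism $f:\ol{M}\to\ol{N}$ with $M^\infty=f^*N^\infty$. It is a \emph{modification} if $f$ is proper and an isomorphism on the interiors. Modifications are invertible in $\ulMCor$.

An \emph{elementary Nisnevich square} is a square of minimal morphisms
\begin{equation}\label{eq-S}
\ul{S}\ =\quad
\begin{CD}
S(00)@>>> S(01)\\
@VVV @VVV\\
S(10)@>>> S(11)
\end{CD}
\quad=\quad
\begin{CD}
W@>>> V\\
@VVV @VVpV\\
U@>>> X
\end{CD}
\end{equation}
where $\ol{U}$ is open in $\ol{X}$, the morphism $p:\ol{V}\to\ol{X}$ is \'etale and is an isomorphism over $Z=(\ol{X}-\ol{U})_{\mathrm{red}}$, and $\ol{W}=p^{-1}(\ol{U})$.

\subsection{Compactifications}
An \emph{extension} of $M$ is a minimal open immersion $M\to N$ with $M^\circ=N^\circ$. It is a \emph{compactification} if $N$ is proper. Compactifications exist, by Nagata's theorem \cite[Lemma 1.8.2]{KMSY1}; preordered by domination, they form a category $\Comp(M)$.

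A \emph{border} of an extension $N$ is an effective Cartier divisor $\partial N$ with support $\ol{N}-\ol{M}$. One exists after blowing up this closed set, which is a modification. We put
\[N^{[n]}=(\ol{N},\,N^\infty+n\,\partial N)\qquad (n\ge0).\]
Whenever this notation appears, the blow-up has been made if necessary and a border has been chosen. The following lemma is standard.

\begin{lemma}\label{increase}
Let $N$ be an extension of $M$ and let $L$ be a proper modulus pair. Any $\alpha\in\ulMCor(M,L)$ belongs to $\ulMCor(N^{[n]},L)$ for $n\gg0$.
\end{lemma}

\begin{proof}
We may take $\alpha$ elementary. On the normalization of its closure in $\ol{N}\times\ol{L}$, the divisor $N^\infty-L^\infty$ is effective away from $\partial N$. Its finitely many negative coefficients disappear on adding $n\,\partial N$ for $n$ large. The properness condition is automatic.
\end{proof}

In particular, if $N$ is a compactification, any other one is dominated by some $N^{[n]}$. Thus $\Comp(M)$ is cofiltered and the $N^{[n]}$ are cofinal in it.

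\subsection{Presheaves and sheaves}
Let $\MPST$ and $\ulMPST$ be the categories of additive presheaves of abelian groups on $\MCor$ and $\ulMCor$. In both, $\Ztr$ denotes the Yoneda embedding. The restriction functor $\tau^*:\ulMPST\to\MPST$ has an exact left adjoint $\tau_!$, with
\begin{equation}\label{eq-tau}
\tau_!F(M)=\colim_{N\in\Comp(M)}F(N)
\end{equation}
\cite[Prop. 2.4.1 and Lemma 2.4.2]{KMSY1}. We have $\tau_!\Ztr(N)=\Ztr(N)$ for $N$ proper, and $\tau^*\tau_!=1$. As both functors are exact, $\tau_!$ is fully faithful on presheaves and on their unbounded derived categories.

An object $F\in\ulMPST$ is a \emph{sheaf} if, for every $M$, the presheaf $Y\mapsto F(Y,M^\infty|_Y)$ on \'etale $\ol{M}$-schemes in $\Sch$ is a Nisnevich sheaf. Sheaves form a Grothendieck category $\ulMNST$ which contains the $\Ztr(M)$, and its inclusion in $\ulMPST$ has an exact left adjoint $\ul{a}$ \cite[Th. 2]{KMSY1}. For a square \eqref{eq-S}, the sequence
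\begin{equation}\label{eq-MV}
0\to\Ztr(W)\to\Ztr(U)\oplus\Ztr(V)\to\Ztr(X)\to0
\end{equation}
is exact in $\ulMNST$: injectivity is clear, and the rest is the sheaf axiom read through Yoneda's lemma.

By definition, $\MNST$ is the full subcategory of those $F\in\MPST$ for which $\tau_!F$ is a sheaf. We shall see in Lemma \ref{sheafify} that it is abelian. One sets
\[\MDM^\eff=D(\MNST)/\langle\Ztr(CI)\rangle^\loc,\]
and $\beta$ is the inclusion of the thick subcategory $\MDM_\gm^\eff$ generated by the proper modulus pairs. (See Remark \ref{compare} for the other usual description.) Here and in Theorem \ref{main}, $\langle\ \rangle$ and $\langle\ \rangle^\loc$ denote the thick and the localising subcategory generated by a family, and ${}^\natural$ is idempotent completion.

\subsection{Localisation}\label{s-loc}
Representable presheaves are compact projective generators. Let $D$ be $D(\MPST)$ or $D(\ulMPST)$, let $K^b$ be $K^b(\MCor)$ or $K^b(\ulMCor)$ accordingly, and let $\Sigma$ be a set of objects of $K^b\subset D$. We use two general facts \cite[Lemma 1.7 and Th. 2.1]{Nee}.
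\begin{itemize}
\item[(L1)] Every $C\in D$ lies in a triangle $C'\to C\to C''\to C'[1]$, unique up to isomorphism, with $C'$ in $\langle\Sigma\rangle^\loc$ and $C''$ in its right orthogonal. Hence this orthogonal is equivalent to $D/\langle\Sigma\rangle^\loc$.
\item[(L2)] The functor $(K^b/\langle\Sigma\rangle)^\natural\to D/\langle\Sigma\rangle^\loc$ is an equivalence onto the thick subcategory generated by the representable presheaves.
\end{itemize}

Let $\ul{\sR}\subset D(\ulMPST)$ be the localising subcategory generated by the complexes \eqref{eq-MV}.

\begin{prop}\label{nonproper}
The kernel of $\ul{a}:D(\ulMPST)\to D(\ulMNST)$ is $\ul{\sR}$.
\end{prop}

This known statement involves no compactification; it is taken as an input in \cite{KM1} (see also \cite[\S 4]{KMSY3}). To rule out any circularity, we derive it from ordinary Nisnevich descent in Appendix \ref{s-app}.

\section{Reduction to the cofinality theorem}\label{s-reduction}

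\subsection{MV completions}

\begin{defn}\label{def-MV}
a) A commutative square $\ul{T}$ in $\MCor$ is \emph{MV} if its interior $\ul{T}^\circ$ is an elementary Nisnevich square of smooth schemes and the sequence
\begin{equation}\label{eq-T}
0\to\Ztr(T(00))\to\Ztr(T(10))\oplus\Ztr(T(01))\to\Ztr(T(11))\to0
\end{equation}
is exact in $\ulMNST$.

b) An \emph{MV completion} of the square \eqref{eq-S} is an MV square $\ul{T}$ such that $\ul{T}^\circ=\ul{S}^\circ$ and each $T(ij)$ is a compactification of $S(ij)$.
\end{defn}

In \cite{KM1}, exactness is required in $\MNST$. Lemma \ref{sheafify} will show that this is the same condition.

\begin{thm}\label{cofinal}
Let $\ul{S}$ be an elementary Nisnevich square \eqref{eq-S} with $\ol{X}$ normal. For each $(i,j)$, let $N(ij)$ be any compactification of $S(ij)$. Then $\ul{S}$ has an MV completion $\ul{T}$ with $T(ij)\ge N(ij)$ for all $(i,j)$.
\end{thm}

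The $N(ij)$ are not required to form a square. Theorem \ref{cofinal} is proved in \S\S \ref{s-heights}--\ref{s-MV}, which use nothing from the rest of this section.

\subsection{Theorem \ref{cofinal} implies Theorem \ref{main}}
Let $\sR=\langle\Ztr(MV)\rangle^\loc\subset D(\MPST)$, and denote right orthogonals by $\perp$.

\begin{lemma}\label{orth}
We have $\tau_!(\sR)\subset\ul{\sR}$ and $\tau_!(\sR^\perp)\subset\ul{\sR}^\perp$.
\end{lemma}

\begin{proof}
The first inclusion follows from Definition \ref{def-MV} and Proposition \ref{nonproper}, since $\tau_!$ commutes with direct sums.

Let $C\in\sR^\perp$. This means that $\Tot C(\ul{T})$ is acyclic for every MV square $\ul{T}$. We must show that $\Tot(\tau_!C)(\ul{S})$ is acyclic for every square \eqref{eq-S}. Base change to the normalization of $\ol{X}$ is a modification of each vertex, so we may take $\ol{X}$ normal. Preorder the MV completions of $\ul{S}$ by vertexwise domination. Such a domination is a morphism of squares, because commutativity can be tested on the interiors. By Theorem \ref{cofinal}, this preordered set is cofiltered and maps cofinally to each $\Comp(S(ij))$. Hence \eqref{eq-tau} gives
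\[\Tot(\tau_!C)(\ul{S})=\colim_{\ul{T}}\Tot C(\ul{T}),\]
a filtered colimit of acyclic complexes.
\end{proof}

\begin{lemma}\label{sheafify}
The category $\MNST$ is abelian, and its inclusion in $\MPST$ has an exact left adjoint $a$ with $\tau_!a\simeq\ul{a}\tau_!$. The functor $\tau_!:\MNST\to\ulMNST$ preserves and reflects exactness.
\end{lemma}

\begin{proof}
Let $F\in\MPST$, and let $C'\to F\to C''$ be its triangle (L1) for $\sR$. By Lemma \ref{orth}, $\tau_!$ carries it to the triangle (L1) of $\tau_!F$ for $\ul{\sR}$.

Now let $I$ be an injective resolution of $\ul{a}\tau_!F$ in $\ulMNST$, viewed as a complex of presheaves. It lies in $\ul{\sR}^\perp$ by the exactness of \eqref{eq-MV}, and the cone of $\tau_!F\to I$ lies in $\ul{\sR}$ by Proposition \ref{nonproper}. By uniqueness, $I\simeq\tau_!C''$, whence
\[\ul{a}\tau_!F=H^0(I)\simeq\tau_!H^0(C'').\]

So $\ul{a}\tau_!F$ is in the essential image of $\tau_!$, and the left exact functor $a=\tau^*\ul{a}\tau_!$ satisfies $\tau_!a\simeq\ul{a}\tau_!$. It takes values in $\MNST$ and, $\tau_!$ being fully faithful, it is left adjoint to the inclusion. A reflective subcategory of a Grothendieck category with left exact reflector is Grothendieck, and the reflector is exact \cite[Ch. X, \S 1]{Ste}. Kernels in $\MNST$ are presheaf kernels, and cokernels are obtained by applying $a$ to presheaf cokernels. Therefore $\tau_!:\MNST\to\ulMNST$ is exact. It reflects exactness because it is faithful.
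\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{sheafify} and Proposition \ref{nonproper}, the kernel of $a:D(\MPST)\to D(\MNST)$ consists of the $C$ with $\tau_!C\in\ul{\sR}$. It contains $\sR$. Conversely, for such a $C$, the term $C''$ of (L1) satisfies $\tau_!C''\in\ul{\sR}\cap\ul{\sR}^\perp=0$ by Lemma \ref{orth}. So $C''=0$ and $C\in\sR$.

It follows that $a$ induces an equivalence $D(\MPST)/\sR\simeq D(\MNST)$. Indeed, the inclusion of sheaves in presheaves gives a quasi-inverse, since $a$ kills the acyclic complexes of sheaves and the cones of the units $C\to aC$. Dividing both sides by $\langle\Ztr(CI)\rangle^\loc$, we find that $\delta$ is an equivalence. By (L2), $\delta\alpha$ is then an equivalence onto $\MDM_\gm^\eff$, so $\gamma$ is an equivalence.
\end{proof}

\begin{rk}\label{compare}
Let $\ulMDM^\eff$ be the quotient of $D(\ulMPST)$ by the complexes \eqref{eq-MV} and $M\otimes\bcube\to M$, $M\in\ulMCor$. By (L2), it contains the category $\ulMDM_\gm^\eff$ obtained from $K^b(\ulMCor)$ by the same relations. If $N$ compactifies $M$, the pairs $N^{[n]}\otimes\bcube=(N\otimes\bcube)^{[n]}$ are cofinal in $\Comp(M\otimes\bcube)$. By \eqref{eq-tau}, Lemma \ref{orth} therefore remains true when the $\bcube$-relations are added to $\sR$ and $\ul{\sR}$. By (L1), the functor $\MDM^\eff\to\ulMDM^\eff$ is fully faithful. Thus $\MDM_\gm^\eff$ is also the thick subcategory of $\ulMDM_\gm^\eff$ generated by the proper pairs, and Theorem \ref{main} holds with either definition.
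\end{rk}

\section{Heights}\label{s-heights}

\subsection{A valuative criterion}
From now on, $K$ denotes an arbitrary algebraically closed extension of $k$ with an additive valuation $v$, of any rank and trivial on $k$. Its valuation ring is $R$. Let $D$ be an effective Cartier divisor on $P\in\Sch$, and let $x\in(P-D)(K)$. If $x$ lies in $P(R)\subset P(K)$, let $v(D,x)\ge0$ be the valuation of the pull-back to $R$ of a local equation of $D$. Otherwise put $v(D,x)=\infty$; this does not occur when $P$ is proper.

\begin{defn}
Let $M$ be a modulus pair. The \emph{height} of $x\in M^\circ(K)$ is $h_M(x)=v(M^\infty,x)$.
\end{defn}

Note that $h_M(x)=0$ if and only if $x\in M^\circ(R)$. A $K$-point of an integral scheme will be called \emph{generic} if it lies over the generic point.

\begin{lemma}\label{criterion}
Let $M,N$ be modulus pairs with $N$ proper, and let $\alpha\subset M^\circ\times N^\circ$ be an elementary finite correspondence. The following are equivalent:
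\begin{itemize}
\item[(i)] $\alpha\in\ulMCor(M,N)$;
\item[(ii)] $h_N(y)\le h_M(x)$ for all $K$ and all $(x,y)\in\alpha(K)$;
\item[(iii)] $h_N(y)\le h_M(x)$ for all $K$ and all generic $(x,y)\in\alpha(K)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) $\Rightarrow$ (ii). We may assume $x\in\ol{M}(R)$. Then $(x,y)\in\ol{\alpha}(R)$, since $N$ is proper. This $R$-point factors through an affine open subset of $\ol{\alpha}$ on which $M^\infty$ and $N^\infty$ have equations $f$ and $g$. By (i), $f/g$ is integral over the ring of this open subset. So $f(x)/g(y)$ is integral over $R$, and hence lies in $R$.

(ii) $\Rightarrow$ (iii) is trivial. For (iii) $\Rightarrow$ (i), take a prime divisor on the normalization of $\ol{\alpha}$, and extend its valuation to an algebraic closure $K$ of $k(\alpha)$. At the resulting generic point $(x,y)$, the heights $h_M(x)$ and $h_N(y)$ are the multiplicities of $M^\infty$ and $N^\infty$ along this divisor.
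\end{proof}

\subsection{The maximum of two heights}

\begin{lemma}\label{join}
Let $f_i:M\to M_i$ $(i=1,2)$ be minimal morphisms such that $\ol{M}\to\ol{M}_1\times\ol{M}_2$ is a closed immersion. Let $N_i$ be a compactification of $M_i$.

a) There is a compactification $N_1\vee N_2$ of $M$ such that
\[h_{N_1\vee N_2}(x)=\max\bigl(h_{N_1}(f_1x),\,h_{N_2}(f_2x)\bigr)\quad\text{for all }x\in M^\circ(K).\]

b) Let $L$ be proper and let $g:M^\circ\to L^\circ$ be a morphism of schemes which belongs to $\ulMCor(M,L)$. Then, for $n\gg0$ independent of $K$,
\[h_L(gx)\le\max\bigl(h_{N_1^{[n]}}(f_1x),\,h_{N_2^{[n]}}(f_2x)\bigr)\quad\text{for all }x\in M^\circ(K).\]
\end{lemma}

\begin{proof}
Let $P$ be the reduced closure of $\ol{M}$ in $\ol{N}_1\times\ol{N}_2$, and let $D_i$ be the pull-back of $N_i^\infty$ to $P$. By hypothesis, $\ol{M}=P\cap(\ol{M}_1\times\ol{M}_2)$ and both $D_i$ restrict to $M^\infty$ on $\ol{M}$. In particular, the complement of $D_1+D_2$ is $M^\circ$.

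a) Let $Q\to P$ be the blow-up of the subscheme $D_1\cap D_2$, with exceptional divisor $E$. It is an isomorphism over $\ol{M}$, where the centre is the Cartier divisor $M^\infty$. On $Q$, the divisor $D_1+D_2-E$ lies between each $D_i$ and $D_1+D_2$, and it restricts to $M^\infty$ on $\ol{M}$. So $N_1\vee N_2=(Q,D_1+D_2-E)$ is a compactification of $M$. It has the stated height because $v(E,x)=\min(v(D_1,x),v(D_2,x))$.

b) Let $\partial_i$ be the pull-back of $\partial N_i$ to $P$. For each $i$, the pair $(P,D_i+\partial_1+\partial_2)$ is a compactification of $M$ with border $\partial_1+\partial_2$. By Lemmas \ref{increase} and \ref{criterion}, there is an $m$ such that
\[h_L(gx)\le v(D_i,x)+m\,v(\partial_1,x)+m\,v(\partial_2,x)\]
for all $x$ and for both values of $i$. Given $x$, choose $i$ with $v(\partial_i,x)$ maximal. The right hand side is then at most $v(D_i,x)+2m\,v(\partial_i,x)$, so any $n\ge2m$ will do.
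\end{proof}

\section{Partial compactifications}\label{s-partial}

In this section only, the letters $X$ and $V$ denote schemes.

\begin{prop}\label{partial}
Let $X$ be a normal dense open subscheme of a proper $k$-scheme $X_0$. Let $p:V\to X$ be an \'etale morphism in $\Sch$ which is an isomorphism over a reduced closed subscheme $Z$. Then there exist
\begin{itemize}
\item[(i)] a proper morphism $X'\to X_0$ which is an isomorphism over $X$, with $X'$ reduced and $X$ dense in $X'$;
\item[(ii)] an \'etale morphism $V'\to X'$ in $\Sch$ whose restriction over $X$ is $p$, and which is an isomorphism over the reduced closure $Z'$ of $Z$ in $X'$.
\end{itemize}
\end{prop}

We use classical facts on quotients \cite[Exp. V, \S 1 and Prop. 2.2]{SGA1}. Let a finite group $G$ act on $Y\in\Sch$, each orbit lying in an affine open subset. Then $Y/G$ exists in $\Sch$, the map $Y\to Y/G$ is finite with the orbits as its fibres, and the quotient commutes with flat base change. If a subgroup $H$ contains the stabiliser (decomposition group) of a point $y\in Y$, then $Y/H\to Y/G$ is \'etale at the image of $y$, with trivial residue field extension.

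\begin{proof}
Normalizing $X_0$ and treating its components separately, we may take $X_0$ normal and integral.

\emph{Splitting $p$.} Choose a finite Galois extension of $k(X)$, with group $G$, which splits the generic fibre of $p$. Let $Y\subset Y_0$ be the normalizations of $X\subset X_0$ in it, so that $X=Y/G$. Each connected component of $V\times_XY$ is \'etale, separated and birational over the normal scheme $Y$. By Zariski's main theorem,
\[V\times_XY=\coprod_{e\in E}Y_e\]
with $Y_e$ open in $Y$. The group $G$ acts on the finite set $E$ of components, and $gY_e=Y_{ge}$.

Let $F\subset Y$ be the inverse image of $Z$. As $p$ is an isomorphism over $Z$, each point of $F$ lies in $Y_e$ for exactly one $e$. Hence $F_e=F\cap Y_e$ is closed in $Y$. It is disjoint from $D_e=Y-Y_e$, and contained in $D_{e'}$ for $e'\ne e$.

\emph{Blowing up.} Let $I_e$ and $J_e$ be the ideals of the reduced closures of $F_e$ and $D_e$ in $Y_0$. The ideal $\prod_e(I_e+J_e)$ is $G$-stable and is the unit ideal on $Y$. So its blow-up $Y'$ is an integral $G$-scheme containing $Y$.

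The closures $F'_e$ and $D'_e$ of $F_e$ and $D_e$ in $Y'$ are disjoint. Indeed, $I_e+J_e$ is invertible on $Y'$, so near any given point it equals $I_e$ or $J_e$. That ideal then has no zero on $Y$ near the point, which therefore lies outside $F'_e$ or outside $D'_e$.

Put $Y'_e=Y'-D'_e$ and $F'=\bigcup_e F'_e$. Then $Y'_e\cap Y=Y_e$ and $gY'_e=Y'_{ge}$. Since $F'_e\subset Y'_e$ and $F'_e\subset D'_{e'}$ for $e'\ne e$,
\begin{equation}\label{eq-one}
\text{each point of $F'$ lies in $Y'_e$ for exactly one $e$.}
\end{equation}

\emph{Descending.} The group $G$ acts on $Y'$ over $X_0$, and $Y'$ is projective over each affine open subset of $X_0$. So orbits lie in affine open subsets, and we may form
\[q:\Bigl(\coprod_{e\in E}Y'_e\Bigr)/G\longrightarrow X':=Y'/G.\]
The scheme $X'$ satisfies (i), and the restriction of $q$ over $X$ is $(V\times_XY)/G=V\to X$. The closed $G$-stable set $F'$ is the inverse image of $Z'$, so $q$ is bijective over $Z'$ by \eqref{eq-one}.

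Let $y\in F'\cap Y'_e$, and let $G_e$ be the stabiliser of $e$. Near the image of $(e,y)$, the map $q$ is the restriction of $Y'/G_e\to Y'/G$ to the open subset $Y'_e/G_e$. If $gy=y$, then $y\in Y'_{ge}$, so $g\in G_e$ by \eqref{eq-one}. Thus $q$ is \'etale, with trivial residue field extension, at every point over $Z'$.

Let $V'$ be the \'etale locus of $q$. It contains $V$ and $q^{-1}(Z')$. The morphism $V'\times_{X'}Z'\to Z'$ is \'etale, radicial and surjective, hence an isomorphism.
\end{proof}

\section{Existence of MV completions}\label{s-MV}

We now prove Theorem \ref{cofinal}, with the notation of \eqref{eq-S}.

\subsection{Construction of the square}
We choose three integers $l,m,n$, in this order.

\emph{The open part.} Lemma \ref{join} applies to $\ol{W}\to\ol{U}\times\ol{V}$. Together with Lemma \ref{criterion}, it gives an $l$ such that
\begin{equation}\label{eq-00}
N(10)^{[l]}\vee N(01)^{[l]}\ge N(00).
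\end{equation}
Put $A=N(10)^{[l]}$.

\emph{The \'etale part.} The diagonal of $\ol{V}\times_{\ol{X}}\ol{V}$ is open and closed. Its complement $\ol{O}$ is therefore \'etale over $\ol{X}$ and closed in $\ol{V}\times\ol{V}$. With the pull-back of $X^\infty$, it forms a modulus pair $O$. As $p$ is an isomorphism over $Z$, the image of $\ol{O}$ in $\ol{X}$ lies in $\ol{U}$. Apply Lemma \ref{join} b) to the two projections $O\to V$ and to the morphism $O\to U\to A$. We get an $m\ge l$ such that $B=N(01)^{[m]}$ has the following property: if two distinct points $y_1,y_2\in V^\circ(K)$ have the same image $z$ under $p$, then $z\in U^\circ(K)$ and
\begin{equation}\label{eq-key}
h_A(z)\le\max\bigl(h_B(y_1),\,h_B(y_2)\bigr).
\end{equation}

\emph{The base.} Choose a border of $N(11)$, and apply Proposition \ref{partial} to $\ol{X}\subset\ol{N}(11)$. This gives $\ol{V}'\to\ol{X}'$ and $\ol{U}'=\ol{X}'-Z'$. Endow these schemes with the pull-back of $N(11)^\infty+n\,\partial N(11)$. The resulting pairs $V',X',U'$ are three vertices of an elementary Nisnevich square $\ul{S}'$, and $X'$ is proper. They are extensions of $V,X,U$, with the pull-backs of $\partial N(11)$ as borders. By Lemma \ref{increase}, we may fix $n$ so large that
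\begin{equation}\label{eq-dom}
U'\ge A,\qquad V'\ge B.
\end{equation}

Now apply Lemma \ref{join} a) to the graphs $\ol{U}\to\ol{U}\times\ol{X}$ and $\ol{V}\to\ol{V}\times\ol{X}$, and then to $\ol{W}\to\ol{U}\times\ol{V}$. We obtain compactifications
\begin{gather*}
T(11)=X',\qquad T(10)=A\vee X',\qquad T(01)=B\vee X',\\
T(00)=T(10)\vee T(01)
\end{gather*}
of $X,U,V,W$. Writing $h_{ij}$ for $h_{T(ij)}$, we have
\begin{equation}\label{eq-heights}
\begin{aligned}
h_{10}(z)&=\max\bigl(h_A(z),\,h_{11}(z)\bigr),&&z\in U^\circ(K),\\
h_{01}(y)&=\max\bigl(h_B(y),\,h_{11}(py)\bigr),&&y\in V^\circ(K),\\
h_{00}(y)&=\max\bigl(h_{10}(py),\,h_{01}(y)\bigr),&&y\in W^\circ(K).
\end{aligned}
\end{equation}
By Lemma \ref{criterion}, these formulas show that the $T(ij)$ form a square $\ul{T}$ with interior $\ul{S}^\circ$. They also show that $T(ij)\ge N(ij)$; for $(i,j)=(0,0)$ one uses \eqref{eq-00}.

For $y_1,y_2,z$ as in \eqref{eq-key}, taking the maximum of both sides with $h_{11}(z)$ gives
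\begin{equation}\label{eq-key2}
h_{10}(z)\le\max\bigl(h_{01}(y_1),\,h_{01}(y_2)\bigr).
\end{equation}

\subsection{End of the proof of Theorem \ref{cofinal}}
It remains to show that \eqref{eq-T} is exact. Its first map is injective, since $W^\circ$ is open in $V^\circ$.

By \eqref{eq-dom}, \eqref{eq-heights} and Lemma \ref{criterion}, we have $U'\ge T(10)$ and $V'\ge T(01)$. So the epimorphism $\Ztr(U')\oplus\Ztr(V')\to\Ztr(X')$ given by \eqref{eq-MV} factors through the last map of \eqref{eq-T}, which is therefore an epimorphism.

We prove exactness in the middle at the level of presheaves. Let $M$ be a modulus pair, and let $\alpha\in\ulMCor(M,T(01))$ and $\beta\in\ulMCor(M,T(10))$ satisfy $p\circ\alpha=\beta$ in $\Cor(M^\circ,X^\circ)$. It suffices to show that every component $\alpha_1$ of $\alpha$ belongs to $\ulMCor(M,T(00))$: then $\alpha$ does too, and it maps to $(\beta,\alpha)$.

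Let $(x,y_1)\in\alpha_1(K)$ be generic, and put $z=py_1$. We claim that
\begin{equation}\label{eq-claim}
z\in U^\circ(K)\quad\text{and}\quad h_{10}(z)\le h_M(x).
\end{equation}
The cycle $p\circ\alpha_1$ is a positive multiple of the elementary correspondence $\beta_1=(1\times p)(\alpha_1)$. If $\beta_1$ is a component of $\beta$, then \eqref{eq-claim} follows from Lemma \ref{criterion}. If not, $\beta_1$ cancels in $p\circ\alpha$, so it is also the image of another component $\alpha_2$ of $\alpha$. The map $\alpha_2\to\beta_1$ is finite and surjective and $K$ is algebraically closed, so $(x,z)$ lifts to a point $(x,y_2)\in\alpha_2(K)$. We have $y_1\ne y_2$, because $\alpha_2$ does not contain the generic point of $\alpha_1$. By Lemma \ref{criterion}, $h_{01}(y_i)\le h_M(x)$ for $i=1,2$. So \eqref{eq-claim} follows from \eqref{eq-key2}.

By \eqref{eq-claim} and \eqref{eq-heights}, every generic $(x,y_1)\in\alpha_1(K)$ satisfies
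\begin{equation}\label{eq-final}
y_1\in W^\circ(K)\quad\text{and}\quad h_{00}(y_1)\le h_M(x).
\end{equation}
Any point of $\alpha_1$ is the centre of a valuation on an algebraic closure $K$ of $k(\alpha_1)$. For this valuation $h_M(x)=0$, hence $h_{00}(y_1)=0$, that is, $y_1\in W^\circ(R)$. This shows that $\alpha_1\subset M^\circ\times W^\circ$. Now \eqref{eq-final} and Lemma \ref{criterion} give $\alpha_1\in\ulMCor(M,T(00))$. Theorem \ref{cofinal} is proved, and with it Theorem \ref{main}.\qed

\begin{rk}
The square $\ul{T}$ is also an MV-square in the stricter sense of \cite[Def. 4.2.1]{Mi}. It is cartesian by \eqref{eq-heights} and Lemma \ref{criterion}. It receives the elementary Nisnevich square $\ul{S}'$, which has the same base and interior. Finally, the off-diagonals of its vertical edges are the compactifications $T(00)\vee T(00)$ and $T(01)\vee T(01)$ of $O$, and these have the same height by \eqref{eq-key2}. So we also recover the cofinality of such squares, proved in \cite[Th. 1.5.6]{KM2}.
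\end{rk}

\appendix

\section{Descent for non-proper modulus pairs}\label{s-app}

We prove Proposition \ref{nonproper}. For $F\in\ulMPST$ and a modulus pair $M$, let $F_M$ be the Nisnevich sheaf on $\ol{M}$ associated with $Y\mapsto F(Y,M^\infty|_Y)$. Put
\[\Phi^i(M,F)=\colim_{M'\to M}H^i_\Nis(\ol{M}',F_{M'}),\]
the filtered colimit being taken over the modifications of $M$. We use two facts from \cite{KMSY1}.
\begin{itemize}
\item[(a)] $\Phi^0(M,F)=(\ul{a}F)(M)$ \cite[Th. 2]{KMSY1}.
\item[(b)] If $\ol{M}$ is normal and $U\to M$ is minimal and \'etale, then for every modification $U'\to U$ there is a modification of $M$ whose pull-back to $U$ factors through $U'$ on total spaces (\cite[Lemma 1.6.3]{KMSY1}, applied to each component).
\end{itemize}

\begin{lemma}\label{vanish}
If $\ul{a}F=0$, then $\Phi^i(M,F)=0$ for all $i$ and $M$.
\end{lemma}

\begin{proof}
We argue by induction on $i$, starting from (a). Let $i>0$ and $\xi\in\Phi^i(M,F)$. After a modification, $\ol{M}$ is normal and $\xi$ comes from $H^i_\Nis(\ol{M},F_M)$. So $\xi$ vanishes on some Nisnevich cover $U\to M$. Let $U_r$ be its $(r+1)$-fold fibre power. By (b), the \v{C}ech spectral sequences of the pull-backs of this cover to the modifications of $M$ have as colimit a spectral sequence
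\[E_1^{r,s}=\Phi^s(U_r,F)\Rightarrow\Phi^{r+s}(M,F).\]
Its rows $s<i$ vanish. Hence $\Phi^i(M,F)\to\Phi^i(U,F)$ is injective, and $\xi=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nonproper}]
The functor $\ul{a}$ kills $\ul{\sR}$, by the exactness of \eqref{eq-MV}. By (L1), it remains to show that a complex $C\in\ul{\sR}^\perp$ killed by $\ul{a}$ is acyclic.

On the small Nisnevich site of each $\ol{M}$, the complex $C$ vanishes on the empty scheme and sends elementary squares to homotopy cartesian squares. By the Nisnevich descent theorem (see \cite[Th. 3.4]{CHSW} for the unbounded case), $C(M)$ computes the hypercohomology of the associated complex of sheaves. This gives a convergent spectral sequence
\[E_2^{r,s}=H^r_\Nis(\ol{M},H^s(C)_M)\Rightarrow H^{r+s}(C(M)),\]
concentrated in the range $0\le r\le\dim\ol{M}$. Modifications change neither $C(M)$ nor $\dim\ol{M}$. In the colimit over them, the $E_2$-terms become $\Phi^r(M,H^s(C))$, which vanish by Lemma \ref{vanish}. Hence $C(M)$ is acyclic.
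\end{proof}

\end{document}
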